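\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{introA}{Theorem 3.1}
\newtheorem*{introB}{Theorem 4.1}
\newtheorem*{introC}{Theorem 5.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\mhk}{\mathrm{m}_{\mathrm{HK}}}
\newcommand{\relmhk}{\mathrm{rel.m}_{\mathrm{HK}}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
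\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Coker}{Coker}

\title{Minimal Hilbert--Kunz multiplicity by base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, directly from the definition, of the formulas of
Watanabe and Yoshida for the minimal Hilbert--Kunz multiplicity of canonical
covers and of quotient singularities. In both cases the injective hull of the
residue field commutes with the ring extension, and so does the Frobenius
functor. We also give direct proofs of their formulas for Gorenstein rings and
for Segre products.
\end{abstract}

\maketitle

\section*{Introduction}

All rings in this paper are commutative, Noetherian and of prime
characteristic $p$, and $q=p^e$ runs through the powers of $p$. Our aim is to
derive the main results of Watanabe and Yoshida \cite{WY} from the definition
of their invariant, with as little machinery as possible.

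The Hilbert--Kunz multiplicity $\ehk$ goes back to Kunz \cite{Ku} and Monsky
\cite{Mo}. To bound differences of such multiplicities from below, Watanabe and
Yoshida attached to a local ring $(A,\m)$ of dimension $d$ the number
\[
\mhk(A)=\liminf_{e\to\infty}\frac{l_A(A/I_q(A))}{q^d},
\qquad I_q(A)=\ann_A F_A^e(z),
\]
where $z$ generates the socle of the injective hull $E_A$ of $A/\m$. Their
central theorem says that $\mhk$ is multiplied by $r$ on passing to a canonical
cover of degree $r$. The proof uses that the cover is Gorenstein, together with
the Frobenius action on the local cohomology of symbolic powers of the
canonical ideal. They deduce the value $1/|G|$ for a quotient singularity after
treating subgroups of $SL(d,k)$ separately.

Later proofs go through the F-signature of Huneke and Leuschke \cite{HL}. The
shortest route known to us has three steps. One identifies $\mhk$ with the
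F-signature (\cite{Ya}, \cite{AE}), after reducing to F-finite rings. One then
uses Tucker's theorem on the number of free summands of the Frobenius
pushforwards of a module \cite[Theorem 4.11]{Tu}. Finally, for an extension
$A\subseteq B$, one compares the free summands of the pushforwards of $B$ over
the two rings. This is done in \cite[Corollary 4.13]{Tu} for regular $B$, and by
duality in the transformation rules of Carvajal-Rojas, Schwede and Tucker
\cite{CST} and of Carvajal-Rojas \cite{CR}. Jeffries and Smirnov \cite{JS}
compare the ideals $I_q(A)$ and $I_q(B)$ instead. For this they extend
$p^{-e}$-linear maps and pass to a Galois closure. One is led to the following
question.

\begin{question}
Can the behavior of $\mhk$ in a finite extension be read off from the element
$F_A^e(z)$ itself?
\end{question}

In Section 1 we show that it can. For the extensions in question one has
$E_B=B\otimes_AE_A$, with socle generated by $1\otimes z$. Since Frobenius
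commutes with base change,
\[
I_q(B)=\ann_B\bigl(1\otimes F_A^e(z)\bigr).
\]
It is then immediate that every $A$-linear map between $A$ and $B$, in either
direction, respects the ideals $I_q$, and the transformation rule (Theorem 1.4)
follows by comparing lengths. This observation replaces the three steps above.
It needs no free summands, $p^{-e}$-linear maps, F-finiteness or local
cohomology, nor the existence of the limit defining $\mhk$. The contribution of
this paper is the proof. The rule itself is due, for F-finite rings, to
Carvajal-Rojas.

Section 2, which is not used later, recovers the theorem on Gorenstein rings
\cite[Theorem 2.1]{WY}. In Section 3 we obtain \cite[Theorem 3.1]{WY} in the
following form, where $A$ need not be F-regular and $p$ may divide $r$.

\begin{introA}
Let $A$ be a normal local domain, let $I$ be a divisorial ideal whose class has
finite order $r$, and let $B$ be the associated cyclic cover. Then
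$\mhk(B)=r\cdot\mhk(A)$.
\end{introA}

In Section 4 the same rule gives \cite[Theorem 4.2]{WY} in one step.

\begin{introB}
Let $k$ be a field, and let $G\subseteq GL(d,k)$ be a finite group of order
prime to $p$ without pseudo-reflections. If $A$ is the local ring of
$k[x_1,\dots,x_d]^G$ at the origin, then $\mhk(A)=1/|G|$.
\end{introB}

In Section 5 we prove \cite[Theorem 5.6]{WY}. Here we shorten an argument of
Singh \cite{Si} by working in the injective hull. Below, $S(d,r)$ is a Stirling
number of the second kind.

\begin{introC}
Let $A=k[x_1,\dots,x_r]\,\#\,k[y_1,\dots,y_s]$ with $r,s\ge2$, and let
$d=r+s-1$. Then
\[
\mhk(A)=\frac{r!}{d!}S(d,r)+\frac1{d!}\sum_{i=1}^{r-1}\sum_{j=1}^{r-i}
\binom r{i+j}\binom sj(-1)^{r+i}i^d,
\]
and $\ehk(A)+\mhk(A)=\bigl(r!\,S(d,r)+s!\,S(d,s)\bigr)/d!$.
\end{introC}

No result of \cite{WY}, and no result on the F-signature, is used in the
proofs.

\section{The minimal Hilbert--Kunz multiplicity of a finite extension}

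This section fixes the definitions and proves the transformation rule. Let
$(A,\m,k)$ be a local ring of dimension $d$. We write $E=E_A$ for the injective
hull of $k$, and $z$ for a generator of its socle. Recall that $E$ is, up to
isomorphism, the only injective module which is $\m$-power torsion and has a
one-dimensional socle.

\subsection*{1A. The Frobenius functor}
Let ${}^e\!A$ be $A$, regarded as an algebra over itself by $a\mapsto a^q$. For
an $A$-module $M$, put $\F_A^e(M)={}^e\!A\otimes_AM$, with $A$ acting by
ordinary multiplication on the left factor. Thus $c\otimes au=ca^q\otimes u$,
and $\F_A^e(A/I)=A/I^{[q]}$. For $u\in M$ we write $F_A^e(u)=1\otimes u$.

\begin{lemma}
For any ring homomorphism $A\to B$ and any $A$-module $M$, there is an
isomorphism of $B$-modules
\[
\F_B^e(B\otimes_AM)\cong B\otimes_A\F_A^e(M),
\qquad F_B^e(1\otimes u)\mapsto1\otimes F_A^e(u).
\]
\end{lemma}

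\begin{proof}
Both sides are the base change of $M$ along the map $A\to B$, $a\mapsto a^q$.
\end{proof}

\subsection*{1B. The invariant}

\begin{definition}[\cite{WY}]
Put $I_q(A)=\ann_AF_A^e(z)$, where $F_A^e(z)\in\F_A^e(E)$. The \emph{minimal
Hilbert--Kunz multiplicity} of $A$ is
$\mhk(A)=\liminf_{e\to\infty}l_A(A/I_q(A))/q^d$.
\end{definition}

Since $\m z=0$, we have $\m^{[q]}\subseteq I_q(A)$.

\begin{example}
Let $A$ be regular, with $\m=(x_1,\dots,x_d)$. Then
$E=\varinjlim A/(x_1^n,\dots,x_d^n)$, the maps being multiplication by
$x_1\cdots x_d$, and $z$ is the class of $1\in A/\m$. Hence
$\F_A^e(E)=\varinjlim A/(x_1^{nq},\dots,x_d^{nq})$. The maps in this system are
injective, so $I_q(A)=\m^{[q]}$ and $\mhk(A)=1$.
\end{example}

\subsection*{1C. Finite extensions}

\begin{theorem}
Let $(A,\m,k)\subseteq(B,\n)$ be a module-finite extension of local rings,
where $A$ is a domain and $B$ has rank $r$ over $A$. Suppose that some
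$A$-linear map $\rho\colon B\to A$ has the following properties:
\begin{enumerate}
\item[(i)] the map $B\to\Hom_A(B,A)$, $b\mapsto\rho(b\,\cdot)$, is bijective;
\item[(ii)] $\rho(B)=A$ and $\rho(\n)\subseteq\m$.
\end{enumerate}
Then $[B/\n:k]\cdot\mhk(B)=r\cdot\mhk(A)$.
\end{theorem}

The map $\rho$ enters only through the next lemma.

\begin{lemma}
In this situation $B\otimes_AE\cong E_B$, and $1\otimes z$ generates the socle.
\end{lemma}

\begin{proof}
The $B$-module $\Hom_A(B,E)$ is injective by adjunction, and is $\n$-power
torsion. Its socle $\Hom_k(B/\n,k)$ is one-dimensional over $B/\n$. So it is
$E_B$.

The evaluation map $M\otimes_AE\to\Hom_A(\Hom_A(M,A),E)$ is bijective for every
finite $A$-module $M$, because it is so for $M=A$ and both sides are right
exact in $M$. Taking $M=B$ and using (i), we get a $B$-linear isomorphism
\[
B\otimes_AE\longrightarrow\Hom_A(B,E),\qquad
b\otimes u\longmapsto\bigl(b'\mapsto\rho(bb')u\bigr).
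\]
It sends $1\otimes z$ to the map $b'\mapsto\rho(b')z$. By (ii), this map is
nonzero and is killed by $\n$.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
Put $w=F_A^e(z)$, so that $I_q(A)=\ann_Aw$. By Lemmas 1.5 and 1.1,
\[
I_q(B)=\{\,b\in B:\ b\otimes w=0\ \text{ in }B\otimes_A\F_A^e(E)\,\}.
\]
Therefore
\begin{equation}\label{incl}
I_q(A)B\subseteq I_q(B),\qquad
\varphi(I_q(B))\subseteq I_q(A)\quad\text{for all }\varphi\in\Hom_A(B,A).
\tag{1.4.1}
\end{equation}
For the second inclusion, apply $\varphi\otimes1$ to the equation
$b\otimes w=0$.

Choose $A$-linear maps $\alpha\colon A^r\to B$ and $\beta\colon B\to A^r$ which
become bijective over the fraction field of $A$. By \eqref{incl} they induce
maps
\[
(A/I_q(A))^r\longrightarrow B/I_q(B)\longrightarrow(A/I_q(A))^r.
\]
The cokernel of each is a quotient of $C/\m^{[q]}C$, where
$C=\Coker\alpha\oplus\Coker\beta$. Now $\dim C<d$, and
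$\m^{nq}\subseteq\m^{[q]}$ if $\m$ has $n$ generators. So
$l_A(C/\m^{[q]}C)=O(q^{d-1})$. The two maps thus give the two inequalities in
\[
l_A(B/I_q(B))=r\cdot l_A(A/I_q(A))+O(q^{d-1}).
\]
The left side equals $[B/\n:k]\cdot l_B(B/I_q(B))$, and $\dim B=d$. Divide by
$q^d$ and take lower limits.
\end{proof}

\begin{remark}
Conditions (i) and (ii) are taken from Carvajal-Rojas \cite{CR}, and Lemma 1.5
is their Matlis dual. For canonical covers, the socle of $E_B$ was located by
local cohomology in \cite[Lemma 3.3]{WY}. The last paragraph of the proof is a
standard estimate of Hilbert--Kunz theory (\cite{Mo}, \cite[Lemma 3.3]{Tu}),
and is used in the same way in \cite[Section 3]{JS}. What is gained here is
that \eqref{incl} becomes formal. An analogous rule for the perfectoid
signature, which is also defined by means of $z$, is proved in \cite{CLMST}.
\end{remark}

\section{Gorenstein rings}

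We now relate $\mhk$ to differences of Hilbert--Kunz multiplicities. For an
ideal $I$ of finite colength, the limit
$\ehk(I)=\lim_{e\to\infty} l_A(A/I^{[q]})/q^d$ exists by \cite{Mo}. As usual,
the multiplicity $\ehk(A)$ of the ring means $\ehk(\m)$. Let $\relmhk(A)$ be
the infimum of $\ehk(I)-\ehk(I')$ over all such ideals $I\subseteq I'$ with
$l_A(I'/I)=1$.

We use the theorem of Peskine and Szpiro \cite[Th\'eor\`eme I.1.7]{PS}: if $M$
is a finite $A$-module of finite projective dimension, then
$\Tor_i^A({}^e\!A,M)=0$ for all $i>0$.

\begin{theorem}
Let $A$ be a Gorenstein local ring, and let $J$ be an $\m$-primary ideal such
that $A/J$ is Gorenstein and has finite projective dimension over $A$. Then
\[
\ehk(J)-\ehk(J:\m)=\mhk(A)=\relmhk(A).
\]
\end{theorem}

\begin{proof}
Let $I$ be $\m$-primary and let $I'=I+aA$, with $l_A(I'/I)=1$. As $E$ is
injective, there is a map $\iota\colon A/I\to E$ sending the class of $a$ to
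$z$. Then $\F_A^e(\iota)$ maps $I'^{[q]}/I^{[q]}$ onto
$A\cdot F_A^e(z)\cong A/I_q(A)$. Hence
\[
\ehk(I)-\ehk(I')\ge\mhk(A),
\]
with equality if $\F_A^e(\iota)$ is injective for all $e$.

Take $I=J$ and $I'=J:\m$. Then $\iota$ is injective, because it is injective on
the socle $I'/I$. Since $A$ is Gorenstein, $E$ is the increasing union of the
modules $E_n=A/(x_1^n,\dots,x_d^n)$, where $x_1,\dots,x_d$ is a system of
parameters. For large $n$, the map $\iota$ embeds $A/J$ in $E_n$, and the
cokernel has finite projective dimension. So $\F_A^e(A/J)\to\F_A^e(E_n)$ is
injective by the theorem of Peskine and Szpiro. Passing to the direct limit, we
see that $\F_A^e(\iota)$ is injective. This proves the first equality.

The first equality applies to every parameter ideal. So the lower bound above
is attained, and the second equality follows.
\end{proof}

\section{Cyclic covers}

We first recall the construction. Let $(A,\m,k)$ be a normal local domain with
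fraction field $K$, and let $I$ be a divisorial ideal whose class in $\Cl(A)$
has finite order $r$. For $i\in\Z$, let $I^{(i)}$ be the divisorial fractional
ideal whose divisor is $i$ times that of $I$, and write $I^{(r)}=fA$. The
submodule $B_i=I^{(i)}t^i$ of $K[t]/(ft^r-1)$ depends only on $i$ modulo $r$.
The subring
\[
B=\bigoplus_{i\in\Z/r\Z}B_i=A\oplus It\oplus\dots\oplus I^{(r-1)}t^{r-1}
\]
is the \emph{cyclic cover} associated with $I$ (and $f$). If $I$ is a canonical
ideal, then $B$ is called the \emph{canonical cover}.

\begin{theorem}
The ring $B$ is local, and $\mhk(B)=r\cdot\mhk(A)$. In particular, this holds
for the canonical cover of a $\mathbb Q$-Gorenstein F-regular local ring.
\end{theorem}

\begin{proof}
Let $i\ne0$ in $\Z/r\Z$. Then $B_iB_{-i}\subseteq\m$, since otherwise $I^{(i)}$
would be invertible, hence principal. So $\n=\m\oplus\bigoplus_{i\ne0}B_i$ is
an ideal with $B/\n=k$, and the $r$th power of each homogeneous element of $\n$
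lies in $\m$. As $B$ is finite over $A$, every maximal ideal of $B$ contains
$\m$, and therefore equals $\n$.

Let $\rho\colon B\to B_0=A$ be the projection. It satisfies condition (ii) of
Theorem 1.4. It also satisfies (i), because the equality $A:_KI^{(i)}=I^{(-i)}$
says that multiplication identifies $B_{-i}$ with $\Hom_A(B_i,A)$. Since $B$
has rank $r$, Theorem 1.4 gives the formula. The last assertion is a special
case, F-regular rings being normal.
\end{proof}

\begin{remark}
The formula for arbitrary $I$ was asked for in \cite[Question 3.4]{WY}. For
F-finite strongly F-regular rings it is \cite[Theorem C]{CR}, where the same
map $\rho$ is used.
\end{remark}

\section{Quotient singularities}

Let $k$ be any field of characteristic $p$, let $S=k[x_1,\dots,x_d]$, and let
$V$ be the space of linear forms of $S$. Let $G\subseteq GL(V)$ be a finite
group. Put $R=S^G$, $\n=VS$, $\m=\n\cap R$ and $A=R_\m$. An element $h\in G$ is
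a \emph{pseudo-reflection} if $1-h$ has rank one on $V$.

\begin{theorem}
If $p$ does not divide $|G|$ and $G$ has no pseudo-reflections, then
$\mhk(A)=1/|G|$.
\end{theorem}

We shall take for $\rho$ the trace $\Tr=\sum_{g\in G}g$. Condition (i) is then
the classical fact that the different of $S$ over $R$ is trivial. We include a
proof, which uses a familiar device from the Galois theory of rings
(cf.\ \cite{CHR}).

\begin{lemma}
If $G$ has no pseudo-reflections, then every $R$-linear map
$\varphi\colon S\to R$ equals $\Tr(c\,\cdot)$ for a unique $c\in S$.
\end{lemma}

\begin{proof}
The fraction field $L$ of $S$ is Galois over that of $R$, with group $G$. The
trace form is nondegenerate, so $\varphi=\Tr(c\,\cdot)$ for a unique $c\in L$.
Let $\pi$ be a prime element of $S$. It suffices to show that $\pi$ does not
divide the reduced denominator of $c$.

For $h\ne1$ the space $(1-h)V$ has dimension at least two, while the linear
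forms divisible by $\pi$ form a space of dimension at most one. So we may
choose $v_h\in V$ with $\pi\nmid v_h-hv_h$. Put
\[
\xi=\prod_{h\ne1}(v_h\otimes1-1\otimes hv_h)\in S\otimes_kS.
\]
Define $\Phi\colon S\otimes_kS\to S$ by $\Phi(a\otimes b)=\varphi(a)b$. Then
$\Phi=\sum_gg(c)\mu_g$, where $\mu_g$ is the ring homomorphism
$a\otimes b\mapsto g(a)b$. For $g\ne1$, the map $\mu_g$ kills the factor of
$\xi$ with $h=g$. Hence
\[
c\prod_{h\ne1}(v_h-hv_h)=\Phi(\xi)\in S.
\]
Since $\pi$ divides none of the $v_h-hv_h$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
The group $G$ fixes $\n$ and permutes the primes of $S$ over $\m$ transitively,
so $\n$ is the only such prime. Hence $B=S_\n$ equals $S\otimes_RA$. It is a
finite extension of $A$ of rank $|G|$, with the same residue field. The map
$\Tr\colon B\to A$ satisfies (i), by Lemma 4.2 and localization. It satisfies
(ii), because $\Tr(1)=|G|$ is a unit and $\Tr(\n)\subseteq\n\cap R=\m$. By
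Theorem 1.4 and Example 1.3,
\[
|G|\cdot\mhk(A)=\mhk(B)=1.\qedhere
\]
\end{proof}

\section{Segre products}

In this last section, $k$ is any field of characteristic $p$ and
$P=k[x_1,\dots,x_r,y_1,\dots,y_s]$, with $r,s\ge2$. The \emph{Segre product}
$A=k[x_1,\dots,x_r]\,\#\,k[y_1,\dots,y_s]$ is the subring of $P$ spanned by the
monomials $x^ay^b$ with $|a|=|b|$, where $|a|=\sum a_i$. It has dimension
$d=r+s-1$. Let $\m\subseteq A$ and $\n\subseteq P$ be the homogeneous maximal
ideals. All invariants are taken at these ideals. Since injective hulls of
residue fields are torsion for the maximal ideal, we may compute without
localizing.

The graded $k$-dual of $P$ is the $\n$-power torsion submodule of the injective
module $\Hom_k(P,k)$. It is therefore injective, and as its socle is
one-dimensional, it is $E_P$. Let $\{\mu^*\}$ be its basis dual to the
monomials $\mu$. For a monomial $\nu$ we have $\nu\mu^*=(\mu/\nu)^*$ if $\nu$
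divides $\mu$, and $\nu\mu^*=0$ otherwise. In the same way $E_A$ is the graded
dual of $A$, which is the $A$-submodule of $E_P$ spanned by the $\mu^*$ with
$\mu\in A$. The element $z=1^*$ generates both socles.

\begin{proposition}
$I_q(A)=A\cap\n^{[q]}$.
\end{proposition}

\begin{proof}
The inclusion $E_A\subseteq E_P$ induces an $A$-linear map
$\F_A^e(E_A)\to\F_P^e(E_P)$ taking $F_A^e(z)$ to $F_P^e(z)$. So
$I_q(A)\subseteq I_q(P)=\n^{[q]}$ by Example 1.3.

Conversely, $A\cap\n^{[q]}$ is spanned by the monomials $c\in A$ which are
divisible by the $q$th power of a variable. By symmetry we may take this
variable to be $x_1$. Put $c'=c\,x_2^q/x_1^q\in A$ and $u=(x_2y_1)^*$. Then
$x_2y_1u=z$ and $x_1y_1u=0$. So in $\F_A^e(E_A)$ we have
\[
c\otimes z=c\,(x_2y_1)^q\otimes u=c'(x_1y_1)^q\otimes u
=c'\otimes x_1y_1u=0.\qedhere
\]
\end{proof}

It remains to count monomials. The Stirling numbers of the second kind are
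given by
\[
r!\,S(d,r)=\sum_{i=1}^r(-1)^{r-i}\binom ri i^d .
\]

\begin{theorem}
With the notation above,
\begin{align*}
\mhk(A)&=\frac1{d!}\sum_{i=1}^r(-1)^{r-i}\binom{r+s}{r-i}i^d\\
&=\frac{r!}{d!}S(d,r)+\frac1{d!}\sum_{i=1}^{r-1}\sum_{j=1}^{r-i}
\binom r{i+j}\binom sj(-1)^{r+i}i^d .
\end{align*}
Moreover,
\[
\ehk(A)+\mhk(A)=\frac{r!\,S(d,r)+s!\,S(d,s)}{d!}.
\]
\end{theorem}

\begin{proof}
Let $X$ be the set of monomials $x^ay^b\in A$ with all $a_i<q$, and let $Y$ be
the set of those with all $b_j<q$. By Proposition 5.1, and because $\m^{[q]}$
is generated by the $x_i^qy_j^q$,
\[
l_A(A/I_q(A))=|X\cap Y|,\qquad l_A(A/\m^{[q]})=|X\cup Y|.
\]
Replacing each $a_i$ by $q-1-a_i$ turns the condition $|a|=|b|$ into
$|a|+|b|=r(q-1)$. Hence $|X|$ and $|X\cap Y|$ are the coefficients of
$t^{r(q-1)}$ in $(1-t^q)^n/(1-t)^{d+1}$ for $n=r$ and $n=r+s$, respectively.
For $q\ge r$ this coefficient is
\[
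\sum_{i=1}^r(-1)^{r-i}\binom n{r-i}\binom{iq-r+d}d
=\frac{q^d}{d!}\sum_{i=1}^r(-1)^{r-i}\binom n{r-i}i^d+O(q^{d-1}).
\]

The case $n=r+s$ gives the first expression for $\mhk(A)$. To get the second,
substitute Vandermonde's identity
$\binom{r+s}{r-i}=\sum_{j=0}^{r-i}\binom r{i+j}\binom sj$ and separate the
terms with $j=0$.

The case $n=r$ shows that $|X|/q^d$ tends to $r!\,S(d,r)/d!$. By symmetry,
$|Y|/q^d$ tends to $s!\,S(d,s)/d!$. The last formula now follows from
$|X\cup Y|+|X\cap Y|=|X|+|Y|$.
\end{proof}

\begin{remark}
For perfect $k$, Singh \cite[Lemmas 2.1 and 2.2]{Si} showed that the colength
of $A\cap\n^{[q]}$ is the number of free summands of $A^{1/q}$, using a cofinal
sequence of irreducible ideals and a splitting criterion of Hochster.
Proposition 5.1 replaces that argument, but keeps his exchange of one variable
for another. The count of $X\cap Y$ is also his \cite[Example 3.1]{Si}, as is
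the observation that $d!\cdot\mhk(A)$ is an Eulerian number.
\end{remark}

\begin{thebibliography}{CLMST}

\bibitem[AE]{AE} I.~M. Aberbach and F.~Enescu, \emph{The structure of F-pure
rings}, Math. Z. \textbf{250} (2005), 791--806.

\bibitem[CLMST]{CLMST} H.~Cai, S.~Lee, L.~Ma, K.~Schwede and K.~Tucker,
\emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an
application to local fundamental groups}, arXiv:2209.04046.

\bibitem[CR]{CR} J.~Carvajal-Rojas, \emph{Finite torsors over strongly
$F$-regular singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6}
(2022), Art.~1.

\bibitem[CST]{CST} J.~Carvajal-Rojas, K.~Schwede and K.~Tucker,
\emph{Fundamental groups of $F$-regular singularities via $F$-signature},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 993--1016.

\bibitem[CHR]{CHR} S.~U. Chase, D.~K. Harrison and A.~Rosenberg, \emph{Galois
theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc.
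\textbf{52} (1965), 15--33.

\bibitem[HL]{HL} C.~Huneke and G.~J. Leuschke, \emph{Two theorems about maximal
Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.

\bibitem[JS]{JS} J.~Jeffries and I.~Smirnov, \emph{A transformation rule for
natural multiplicities}, arXiv:1904.07755.

\bibitem[Ku]{Ku} E.~Kunz, \emph{Characterizations of regular local rings of
characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Mo]{Mo} P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann.
\textbf{263} (1983), 43--49.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et
cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[Si]{Si} A.~K. Singh, \emph{The F-signature of an affine semigroup
ring}, J. Pure Appl. Algebra \textbf{196} (2005), 313--321. Statement numbers
refer to arXiv:math/0409143.

\bibitem[Tu]{Tu} K.~Tucker, \emph{$F$-signature exists}, Invent. Math.
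\textbf{190} (2012), 743--765.

\bibitem[WY]{WY} K.-i. Watanabe and K.-i. Yoshida, \emph{Minimal Hilbert--Kunz
multiplicity}, arXiv:math/0303139; published as \emph{Minimal relative
Hilbert--Kunz multiplicity}, Illinois J. Math. \textbf{48} (2004), 273--294.
Statement numbers refer to the arXiv version of March 2003.

\bibitem[Ya]{Ya} Y.~Yao, \emph{Observations on the $F$-signature of local rings
of characteristic $p$}, J. Algebra \textbf{299} (2006), 198--218.

\end{thebibliography}

\end{document}
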